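# Far-field solutions of the spherically symmetric Einstein–Yang–Mills equations with arbitrary gauge group and electric field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study static, spherically symmetric Einstein–Yang–Mills fields that exist for all large radii. The gauge group is any compact group, and the magnetic ansatz is not imposed. Such a solution has at most two horizons, and its ADM mass is finite if and only if its electric potential is bounded. In particular every magnetic solution has finite mass. When the mass is infinite, the mass function satisfies $\limsup m(r)\log r/r\ge 1/2$. For SU(2), every solution of infinite mass obeys the law $m(r)\sim r/(2\log r)$. We prove that such solutions exist, that they form an open set, and that they include black holes and solutions smooth on $\mathbb R^4$.

## Introduction

Let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. An action of the rotation group on a $G$-bundle determines an element $\Lambda\in\mathfrak g$. Put
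$$\mathfrak g_0=\ker\operatorname{ad}\Lambda,\qquad V=\ker\big(1+(\operatorname{ad}\Lambda)^2\big),\qquad w^*=[\Lambda,w]\quad(w\in V).$$
In a suitable gauge ([BS], [OK]) a static, spherically symmetric field has metric and connection
$$ds^2=-\sigma^2A\,dt^2+A^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),$$
$$a\,dt+w\,d\theta+(w^*\sin\theta+\Lambda\cos\theta)\,d\phi .$$
Here $\sigma(r)>0$, $w(r)\in V$, and $a(r)\in\mathfrak g_0$ is the electric potential. The *magnetic ansatz* is $a\equiv0$. Set
$$\mu=[w,w^*],\qquad P(w)=|\Lambda-\mu|^2,\qquad e=r^2a'/\sigma,$$
$$K=2A|w'|^2+\frac{2|[a,w]|^2}{\sigma^2A},\qquad \Pi=\frac{P+|e|^2}{r^2}.$$
The Einstein–Yang–Mills (EYM) equations are

(1.1) $\quad (rA)'=1-K-\Pi$

(1.2) $\quad rA\sigma'=\sigma K$

(1.3) $\quad (\sigma Aw')'=\dfrac{\sigma\nabla P}{4r^2}+\dfrac{[a,[a,w]]}{\sigma A}$

(1.4) $\quad e'=\dfrac{[w,[a,w]]+[w^*,[a,w^*]]}{\sigma A}$

together with the constraint $\sigma A([w,w']+[w^*,w^{*\prime}])=[a,e]$.

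By a solution on an interval we mean $C^2$ functions such that $\{A\neq0\}$ is dense and the equations hold on this set. A *far-field solution* is a solution on some interval $(r_0,\infty)$. The mass function $m=r(1-A)/2$ satisfies $2m'=K+\Pi$, and the ADM mass is $\lim_{r\to\infty}m$.

For $G=SU(2)$ and $a\equiv0$ these are the equations of Bartnik and McKinnon [BM]. In that case Wasserman [W], building on [SW], proved that every far-field solution has finite mass and at most two horizons. His proof follows the rotation of the orbit in the $(w,w')$ plane, and so is tied to a single gauge function.

For other groups the closest result is that of Oliynyk and Künzle [OK]. They describe the asymptotics of magnetic solutions under a priori hypotheses, among them positive mass at some radius and $A>0$ beyond it. They leave open whether $w$ always has a limit.

With an electric field, it is known that there are no asymptotically flat non-abelian SU(2) dyons with a regular centre or horizon ([EG], [BP]). Jackson [J] found numerically "long-lived" dyonic solutions in which $w$ oscillates while $a$ and $m$ keep growing. To our knowledge, neither their global existence nor their growth rate has been proved.

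We remove both restrictions of [W], on the group and on the ansatz, and obtain the following.

- For every $G$ and $\Lambda$, a far-field solution has finite mass **if and only if $a$ is bounded**. Otherwise $\limsup m\log r/r\ge1/2$ (Theorem 4). No hypothesis is made on the sign of $A$ or $m$, or on the size of $w$.
- If $a\equiv0$, then $w$ converges to a critical point of $P$ (Corollary 9).
- For SU(2), every far-field solution of infinite mass has $m\sim r/(2\log r)$, and $w$ oscillates with amplitude asymptotic to $(\log r)^{-1/2}$ (Theorem 10).
- Solutions of infinite mass exist, and include regular ones and black holes (Theorem 13). So the theorem of [W] is false without the magnetic ansatz, and the constant $1/2$ is sharp.

We do not extend the classification at $r=0$ given in [W]. For general $G$ we obtain only a lower bound on the growth of an infinite mass.

Section 1 treats the sign of $A$, section 2 the finite mass criterion, section 3 the SU(2) asymptotics, and section 4 existence. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

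## § 1

In this section we count the zeros of $A$ and show that $A$ is eventually positive. We use the function $L$ introduced for SU(2) in [W].

**Definition** Let $s=r\sigma'/\sigma$, $\Phi=\sigma^2A$, $E=r^2(K-\Pi)$ and $L=rA'+2A(1+s)$.

By (1.2), $s\ge0$ and $K=As$. The second formula extends $K$ continuously to the zeros of $A$. By (1.1), $L=1+A+K-\Pi$.

**Lemma 1** Every solution satisfies

(1.5) $\quad (r^2\Phi)'=r\sigma^2L,\qquad E'=r(4K-sL),\qquad (r\sigma L)'=2\sigma(1+K).$

Proof: The first identity restates the definition of $L$. For the others we may assume $A\ne0$, by continuity. The map $w\mapsto w^*$ is an isometry of $V$ commuting with $\operatorname{ad}\mathfrak g_0$, so (1.4) gives

(1.6) $\quad \langle\xi,e'\rangle=2\langle[\xi,w],[a,w]\rangle/(\sigma A)\qquad(\xi\in\mathfrak g_0).$

Write
$$E=\frac{2r^2}{\Phi}\big(|\sigma Aw'|^2+|[a,w]|^2\big)-P-|e|^2 .$$
By (1.3) and (1.6),
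$$\big(|\sigma Aw'|^2+|[a,w]|^2\big)'=\frac{\Phi P'}{2r^2}+2\langle[a',w],[a,w]\rangle,\qquad (|e|^2)'=\frac{4r^2}{\Phi}\langle[a',w],[a,w]\rangle .$$
Hence $E'=r^2K(2/r-\Phi'/\Phi)$. Since $r\Phi'/\Phi=L/A-2$, this is the second identity.

Now differentiate $L=1+A+E/r^2$ and use $rA'=L-2A-2K$. The result is $rL'=2+2K-L-sL$, which is the third identity. ∎

**Theorem 2** For any solution, $A$ has at most two zeros. For a far-field solution, $A>0$ and $L>0$ for all large $r$.

Proof: Suppose $L\ge0$ at some point. If $A\ge0$ there, then $K\ge0$. If $A<0$ there, then $1+K=L-A+\Pi>0$. Thus

(1.7) $\quad L\ge0\ \Longrightarrow\ (r\sigma L)'>0 .$

So $L$ has at most one zero, and at a zero it passes from negative to positive. By (1.5), $r^2\Phi$ is either strictly monotone, or strictly decreasing and then strictly increasing. It therefore has at most two zeros, and so does $A$.

Now take a far-field solution, and suppose $L<0$ for all $r$. The sign of $A$ is eventually constant. If it is positive, then $(r\sigma L)'\ge2\sigma\ge c$, which is impossible. If it is negative, then
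$$r(L+A)'=2-2A-sL\ge2,$$
so $L+A\to+\infty$, which is also impossible.

Hence $L\geq0$ somewhere, and (1.7) gives $r\sigma L\ge c$ for large $r$. Since $\sigma$ is nondecreasing, $(r^2\Phi)'=\sigma\cdot r\sigma L\ge c$. Thus $r^2\Phi\to+\infty$, and $A>0$ for large $r$. ∎

**Remark 3** The exclusion of $L<0$ when $A<0$ is the argument of Lemma 10 of [W]. The last paragraph of the proof replaces Lemmas 11–16 there. A related bound on nondegenerate inner horizons under the strong energy condition is proved in [YCL].

## § 2

In this section we prove the main theorem.

**Theorem 4** For any compact $G$ and any $\Lambda$, a far-field solution satisfies exactly one of the following.

(a) The potential $a$ is bounded. Then $a$ and $\sigma$ have finite limits, the ADM mass $m_\infty$ is finite, and for some $Q\ge0$
$$A=1-\frac{2m_\infty}{r}+\frac{Q^2}{r^2}+o(r^{-2}).$$

(b) $|a|\to\infty$. Then $\sigma\to\infty$, and
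$$\frac12\le\liminf_{r\to\infty}\frac{|a|^2}{\sigma^2A}\le\limsup_{r\to\infty}\frac{|a|^2}{\sigma^2A}\le1,\qquad \limsup_{r\to\infty}\frac{m\log r}{r}\ge\frac12 .$$

We prepare the proof with a change of variables taken from [BFM]. Where $A>0$, let $N=\sqrt A$ and define $\tau$ by $\dot r=rN$, a dot denoting $d/d\tau$. Put
$$\kappa=\frac{L}{2N},\qquad k=\kappa-N,\qquad h=\kappa-2N,\qquad f=\frac{\sigma N}{r},\qquad M=r^2fk .$$
Thus $\Phi=r^2f^2$, and $M$ is the Komar mass. Equations (1.1), (1.2) and (1.5) become

(2.1) $\quad\dot\kappa=1+K-\kappa^2,\qquad \dot N=kN-K,\qquad \dot k=K+\Pi-\kappa k,$

(2.2) $\quad K-\Pi=2\kappa N-1-N^2=\kappa^2-1-k^2,$

(2.3) $\quad\dot f=hf,\qquad\dot\Phi=2k\Phi=2fM,\qquad \dot M=r^2f(K+\Pi),$

(2.4) $\quad\dot E=-2hr^2K,\qquad (f^2E)^{\cdot}=-2h\Phi\Pi .$

Equation (1.3) becomes

(2.5) $\quad (f\dot w)^{\cdot}=f\,\nabla P/4+[a,[a,w]]/f .$

We also have $\dot a=fe$ and $r^2K=2|\dot w|^2+2|[a,w]|^2/f^2$.

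Let $q=|\Lambda|$. Invariance of the inner product gives $\langle\Lambda,\mu\rangle=|w|^2$, and therefore

(2.6) $\quad P=q^2-2|w|^2+|\mu|^2,\qquad \tfrac14\langle w,\nabla P\rangle=|\mu|^2-|w|^2,\qquad |w|^2\le q(q+\sqrt P).$

For the rest of the section we fix a far-field solution.

**Lemma 5** As $r\to\infty$ we have $\tau\to\infty$. For large $\tau$,
$$N\le C,\qquad \tfrac12\le\kappa\le C,\qquad \int_\tau^{\tau+1}(K+\Pi)\le C .$$

Proof: By Theorem 2, $A>0$ and $\kappa>0$ for large $r$. Then $(rA)'\le1$, so $N$ is bounded and $\tau\to\infty$. The inequality $\dot\kappa\ge1-\kappa^2$ gives $\liminf\kappa\ge1$. The inequality
$$(\kappa+N)^\cdot=1-\kappa^2+\kappa N-N^2\le1-(\kappa+N)^2/4$$
bounds $\kappa$ from above. The last claim follows by integrating the equation for $k$. ∎

**Proposition 6** The mass is finite if and only if $\int^\infty K\,d\tau<\infty$. In that case all the conclusions of (a) hold, and moreover $h\to-1$, $E\to-Q^2$ and $\int^\infty r^2K\,d\tau<\infty$.

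Proof: If the mass is finite, then $A\to1$ and $\int^\infty K\,dr<\infty$. Hence $\int^\infty K\,d\tau<\infty$.

Conversely, suppose $\int^\infty K\,d\tau<\infty$. By (2.1), $\kappa\to1$. Since $|\dot E|\le Cr^2K$,
$$|K-\Pi|(\tau)\le \frac{C}{r(\tau)^{2}}\Big(1+\int_{\tau_1}^\tau r^2K\Big),$$
and this tends to $0$ by dominated convergence. By (2.2), $k\to0$. So $N\to1$ and $h\to-1$. Also $\sigma$ converges, because $\dot\sigma/\sigma=K/N$.

It follows that $f^2E=\Phi(K-\Pi)\to0$. By (2.4), both $f^2E$ and $E$ are eventually nondecreasing. The first fact gives $E\le0$. The second then gives $E\to-Q^2$ for some $Q\geq 0$, and $\int^\infty r^2K\,d\tau<\infty$.

Consequently $\int_r^\infty K\,dr=o(1/r)$. Integrating $2m'=2K-E/r^2$ shows that the mass is finite and gives the expansion of $A$.

Finally, $|a'|\le\sigma\sqrt\Pi/r$ and $\int^\infty\Pi\,dr<\infty$. By the Cauchy–Schwarz inequality, $a$ converges. ∎

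The next proposition is the key step. It compares the Komar mass with two virial quantities.

**Proposition 7** If the mass is infinite, then $k>0$ for large $\tau$, $\Phi\to\infty$, and
$$\big(\tfrac12-o(1)\big)\Phi\le|a|^2\le(1+o(1))\Phi .$$

Proof: By Proposition 6, $\int^\infty K\,d\tau=\infty$. The logarithmic derivative of $r^2f$ is $\kappa>0$. So $\dot M\ge cK$, and $M$ increases to $\infty$. In particular $k>0$ for $\tau\ge\tau_1$, say. All integrals below run from $\tau_1$ to $\tau$. By (2.1), $\int K\le C+C\int k$. Hence $\int k\to\infty$, that is, $\Phi\to\infty$.

We first show that

(2.7) $\quad\int f=o(M)\qquad\text{and}\qquad f=o(M).$

From (2.1)–(2.3), $(f\kappa)^\cdot=f(\Pi-N^2)$. Since $f\kappa>0$, this gives $\int fN^2\le C+\int f\Pi$. From (2.2), $1\le\Pi+2\kappa N$, and so $1\le2\Pi+CN^2$. Therefore
$$\int f\le C+C\int f\Pi\le C+C\int \dot M/r^2=o(M).$$
As $h$ is bounded, $f(\tau)\le C\int_{\tau-1}^\tau f$. This proves (2.7).

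Now let $Y=\langle a,e\rangle$ and $Z=f\langle w,\dot w\rangle$. By (1.6), (2.3), (2.5) and (2.6),
$$\dot Y=f|e|^2+2|[a,w]|^2/f,$$
$$\dot Z=f\big(|\dot w|^2+|\mu|^2-|w|^2\big)-|[a,w]|^2/f,$$
$$\dot M=f\big(2|\dot w|^2+P+|e|^2\big)+2|[a,w]|^2/f .$$
Hence
$$(M-Y)^\cdot\ge0,\qquad \big(Y+Z-\tfrac12M\big)^\cdot=\tfrac12f\big(|e|^2+|\mu|^2-q^2\big)\ge-\tfrac12q^2f .$$
With (2.7) this gives
$$\big(\tfrac12-o(1)\big)M-|Z|\le Y\le(1+o(1))M .$$
Multiply by $2f$ and integrate, using $(|a|^2)^\cdot=2fY$ and $\dot\Phi=2fM$. The proposition follows once we know that $\int f|Z|=o(\Phi)$.

By the last inequality in (2.6), for each $\varepsilon>0$,
$$|Z|\le\varepsilon f(|\dot w|^2+P)+C_\varepsilon f\le\varepsilon\dot M+C_\varepsilon f .$$
Integration by parts gives
$$\int f\dot M\le fM+C\int fM\le k\Phi+C\Phi\le C\Phi .$$
By (2.7), $\int f^2=o\big(\int fM\big)=o(\Phi)$. Thus $\limsup\Phi^{-1}\int f|Z|\le C\varepsilon$, where $C$ does not depend on $\varepsilon$. ∎

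**Proposition 8** If the mass is infinite, then $\limsup m\log r/r\ge1/2$.

Proof: If $A$ does not tend to $1$, then $\limsup m/r>0$ and we are done. So assume $A\to1$. Then $\tau\sim\log r$.

Equation (1.1) reads $K+\Pi=1-N^2-2\dot N$, so $\int_\tau^{\tau+1}(K+\Pi)\to0$. The equation for $k$ gives $k\to0$, and so $h\to-1$.

By (2.4), $E$ and $f^2E$ are eventually nondecreasing. If $E\le0$ for all large $\tau$, then (2.4) gives $\int^\infty r^2K\,d\tau<\infty$, and the mass is finite. Hence $E>0$ for all large $\tau$.

Fix $\varepsilon>0$, and choose $\tau_2$ so that $E>0$ and $-2h\ge2-\varepsilon$ on $[\tau_2,\infty)$. Since $\Phi\Pi\ge f^2|e|^2=|\dot a|^2$, (2.4) yields
$$\Phi(K-\Pi)=f^2E\ \ge\ (2-\varepsilon)\int_{\tau_2}^\tau|\dot a|^2\ \ge\ (2-\varepsilon)\frac{|a(\tau)-a(\tau_2)|^2}{\tau-\tau_2}.$$
By Proposition 7, $2m'\ge K-\Pi\ge(1-\varepsilon)/\log r$ for large $r$. Integration completes the proof. ∎

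Proof of Theorem 4: If the mass is finite, Proposition 6 gives (a). If it is infinite, Propositions 7 and 8 give (b). Here $\sigma\to\infty$ because $\Phi\to\infty$ and $A$ is bounded. ∎

**Corollary 9** For any $G$ and $\Lambda$, every magnetic far-field solution has finite mass. Moreover $w$ converges to a critical point $w_\infty$ of $P$, and $Q^2=P(w_\infty)$.

Proof: Case (a) holds. By Proposition 6, $\int^\infty|\dot w|^2d\tau<\infty$ and $2|\dot w|^2-P\to-Q^2$. Each unit interval thus contains a point where $P\le C$. By (2.6) and the bound on $\int|\dot w|^2$, $w$ is bounded. Then $\dot w$ and $\ddot w=-h\dot w+\nabla P/4$ are bounded. So $\dot w\to0$ and $P\to Q^2$.

We conclude with the Łojasiewicz argument as used in [HJ]. Let
$$U=-E-Q^2-\varepsilon\langle\dot w,\nabla P\rangle ,$$
so that $U\to0$. For small $\varepsilon>0$ and large $\tau$,
$$-\dot U=-4h|\dot w|^2+\varepsilon\big(\tfrac14|\nabla P|^2-h\langle\dot w,\nabla P\rangle+\nabla^2P(\dot w,\dot w)\big)\ge c(|\dot w|+|\nabla P|)^2 .$$
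Hence $U\ge0$. Also $\nabla P$ is square integrable and uniformly continuous in $\tau$, so $\nabla P\to0$.

Łojasiewicz's inequality for the polynomial $P$ on a bounded set gives $\vartheta\in(0,\frac12]$ such that $|P-Q^2|^{1-\vartheta}\le C|\nabla P|$ whenever $|P-Q^2|$ is small. Since $U\le|P-Q^2|+C(|\dot w|+|\nabla P|)^2$, we get $U^{1-\vartheta}\le C(|\dot w|+|\nabla P|)$.

Therefore $-(U^\vartheta)^\cdot\ge c|\dot w|$ as long as $U>0$. If $U$ reaches $0$, then $w$ is constant from then on. In both cases $\int^\infty|\dot w|\,d\tau<\infty$, so $w$ converges. ∎

## § 3

In this section we take $G=SU(2)$ and determine case (b) completely.

Let $T_1,T_2,T_3$ be an orthonormal basis of $\mathfrak g$ with $[T_1,T_2]=T_3$ and cyclic permutations. If $V=0$, then $K=0$ and the mass is finite. Otherwise we may take $\Lambda=T_3$, and the constraint confines $w$ to a line. We write the potentials as $aT_3$ and $wT_1$, with $a$ and $w$ real. Then $P=(1-w^2)^2$. With $b=a/f$, the gauge field equations are

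(3.1) $\quad\ddot w+h\dot w+b^2w=(w^2-1)w,\qquad\dot a=fe,\qquad\dot e=2bw^2,\qquad \dot f=hf .$

**Theorem 10** Let $(r_*,\infty)$ be the largest half-line on which a far-field SU(2) solution has $A>0$. The mass is infinite if and only if, on this half-line, $w\not\equiv0$ and $aa'>0$ at some point. In that case, after replacing $a$ by $-a$ if necessary, there is a $J>0$ such that as $r\to\infty$
$$m\sim\frac{r}{2\log r},\qquad a\sim J\log r,\qquad\sigma\sim\sqrt2\,J\log r,$$
$$w=R\sin\psi,\qquad R\sim(\log r)^{-1/2},\qquad\psi'\to1/\sqrt2 .$$

The constant $J$ only reflects the normalization of $t$. So the leading asymptotics contain no free parameter.

The proof uses an adiabatic invariant. Suppose $a>0$ and $w\not\equiv0$, so that $(w,\dot w)$ never vanishes. Define $R>0$, $\psi$, $I$ and $g$ by
$$w=R\sin\psi,\qquad\dot w=bR\cos\psi,\qquad I=aR^2,\qquad g=\dot a/a=e/b .$$
Then

(3.2) $\quad K=\dfrac{2aI}{\Phi}=\dfrac{2a^2}{\Phi}R^2,\qquad \Pi=\dfrac{a^2}{\Phi}\Big(g^2+\dfrac P{b^2}\Big),\qquad(\sigma^2)^\cdot=\dfrac{4aI}{N^3}.$

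**Lemma 11** Consider a solution of (3.1) with $a>0$ and $w\not\equiv0$, on an interval where $b\ge1$ and $|g|,|h|\le C_0$. Then, with $C$ depending only on $C_0$,

(3.3) $\quad\Big|\dfrac{d}{d\tau}\Big(\log I+\dfrac{g\sin2\psi}{2b}\Big)\Big|\le C\,\dfrac{1+w^2}{b}.$

Suppose in addition that the interval is $[\tau_1,\infty)$, and that $g>0$, $h\to-1$, $b\ge c\exp(c\tau)$ and $\int_\tau^{\tau+1}w^2\le C$. Then $I$ and $\dot a$ tend to the same limit $J\in(0,\infty)$.

Proof: From (3.1) we compute
$$\dot b=(g-h)b,\qquad\dot g=2w^2-g(g-h),$$
$$\frac{\dot I}{I}=-g\cos2\psi+\frac{(w^2-1)\sin2\psi}{b},\qquad\dot\psi=b+\frac g2\sin2\psi-\frac{(w^2-1)\sin^2\psi}{b}.$$
In particular $(g/b)^\cdot=(2w^2-2g(g-h))/b$. So the derivative of $g\sin2\psi/(2b)$ equals $g\cos2\psi+O((1+w^2)/b)$. This proves (3.3).

Under the additional hypotheses the right side of (3.3) is integrable and $g/b\to0$. So $I\to J\in(0,\infty)$. Then $w^2\le I/a$ is bounded, and so is $\dot I$. Since
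$$\ddot a=h\dot a+2aw^2=h\dot a+I(1-\cos2\psi),$$
the function $v=\dot a+I\sin2\psi/(2b)$ satisfies $\dot v=hv+I+O(1/b)$. Hence $v\to J$, and so $\dot a\to J$. ∎

Proof of Theorem 10: If the mass is infinite, then $K\not\equiv0$, so $w\not\equiv0$. Also $|a|\to\infty$, so $aa'>0$ somewhere.

Conversely, assume that $w\not\equiv0$ and that $a,e>0$ at some point. By (3.1), $a$ and $e$ are nondecreasing from that point on. We claim that for large $\tau$

(3.4) $\quad b\ge cr,\qquad0<g\le C,\qquad\int_\tau^{\tau+1}w^2\le C .$

We have $b=ra/\sqrt\Phi$. So the first bound follows from Proposition 7 if the mass is infinite, and from the convergence of $\Phi$ if it is finite. By Lemma 5 and monotonicity, $e(\tau)^2\le\int_\tau^{\tau+1}e^2\le Cr^2$, which gives the second. The third follows from $2b^2w^2\le r^2K$ and Lemma 5.

If the mass were finite, we would have $N\to1$ and $h\to-1$. Lemma 11 would then give $\dot a\to J>0$, although $a$ is bounded. So the mass is infinite.

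*We show that $K\to0$.* Let $\chi=I/\sqrt\Phi$. By (3.2) and Proposition 7, $c\chi\le K\le C\chi$. By (2.3), (3.3) and (3.4), uniformly for $t\in[\tau,\tau+1]$,

(3.5) $\quad\log\chi(t)=\log\chi(\tau)-\int_\tau^tk+o(1).$

In particular $K\ge c\chi(\tau)$ on this interval. Since $k>0$ and $\dot k\ge K-Ck$, we obtain $\int_\tau^{\tau+1}k\ge c\chi(\tau)$. Therefore
$$\chi(\tau+1)\le\chi(\tau)\exp\big(-c\chi(\tau)+o(1)\big).$$
Fix $\varepsilon>0$. For large $\tau$, a unit step reduces $\chi$ by a fixed factor if $\chi\ge\varepsilon$, and leaves it below $2\varepsilon$ otherwise. So $\chi\to0$. Hence $K\to0$, and $\kappa\to1$ by (2.1).

*We show that $N\to1$.* We have $N<\kappa$ and $\dot N=N(1-N)+o(1)$. For each $\varepsilon\in(0,\frac12)$ it follows that, for large $\tau$, $\dot N\ge\varepsilon/4$ whenever $\varepsilon\le N\le1-\varepsilon$. So either $N\to1$ or $N\to0$.

If $N\to0$, then $k\to1$, and $\chi$ decays exponentially by (3.5). Then $\int^\infty K\,d\tau<\infty$, contradicting Proposition 6. So $N\to1$.

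*We derive the asymptotics.* Now $h\to-1$ and $\tau\sim\log r$, so the second part of Lemma 11 applies. It gives $I\to J$ and $\dot a\to J$. Thus $a\sim J\tau$ and $R^2=I/a\sim1/\tau$.

By (3.2), $(\sigma^2)^\cdot\sim4J^2\tau$, so $\sigma^2\sim2J^2\tau^2$. By (3.2) again, $K\sim1/\tau$ and $\Pi=O(\tau^{-2})$. Hence $2m'\sim1/\log r$, and $m\sim r/(2\log r)$.

Finally, $\psi'=(b+O(1))/(rN)$ and $b/r=a/\sqrt\Phi\to1/\sqrt2$. ∎

## § 4

In this section we show that the SU(2) solutions of Theorem 10 exist. We begin with a criterion for global existence.

**Lemma 12** There is a $\delta>0$ with the following property. If a local solution satisfies

(4.1) $\quad|A-1|<\delta,\qquad0<a<\sigma,\qquad0<g<\delta,\qquad0<R^2<\delta,\qquad b>1/\delta$

at some radius $r_1$, then it extends to $[r_1,\infty)$ with $A>0$, and its mass is infinite.

Proof: Rescale $t$ so that $\sigma(r_1)=1$, and let $\tau=0$ at $r_1$. A subscript $1$ denotes values there. Thus $a_1<1$, $\dot a_1<\delta a_1$ and $I_1<\delta a_1$. Constants in this proof do not depend on $\delta$ or on the solution.

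By (3.2) and (2.2), $h_1=-1+O(\delta)$. Consider the maximal interval $[0,T)$ on which the solution exists and

(4.2) $\quad|N-1|<\tfrac14,\qquad|h+1|<\tfrac12,\qquad\tfrac12I_1<I<2I_1 .$

On this interval $a$ increases, so $R^2\le2\delta$. From $\ddot a=h\dot a+2aw^2\le-\dot a/2+4I_1$ we get
$$\dot a\le\delta a_1\exp(-\tau/2)+8I_1 .$$
Hence $g\le9\delta$. Also $\dot b\ge b/2$, so $b\ge\delta^{-1}\exp(\tau/2)$. Now (3.3) gives $|\log(I/I_1)|\le C\delta$.

By (3.2) and (4.2), $(\sigma^2)^\cdot\ge aI_1$. Therefore
$$(a^2)^\cdot\le2\delta\exp(-\tau/2)\,a^2+16(\sigma^2)^\cdot .$$
Gronwall's inequality gives $a^2\le C\sigma^2$. By (3.2), $K+\Pi\le C\delta$. Then (1.1) gives $|A-1|\le C\delta$, and (2.2) gives $|h+1|\le C\delta$.

For small $\delta$ these estimates strictly improve (4.2). They also bound all the unknowns on bounded $\tau$-intervals. So $T=\infty$, and $r\to\infty$. The mass is infinite by Theorem 10. ∎

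For local existence at singular points we use the classical Briot–Bouquet theorem (compare [BFM], Proposition 1), in the following form. Let $F(z,y,p)$ and $y_0(p)$ be analytic, with $F(0,y_0(p),p)=0$. Suppose no eigenvalue of $D_yF(0,y_0(p),p)$ is a positive integer. Then $z\,dy/dz=F$ has a unique analytic solution near $z=0$ with $y(0)=y_0(p)$, and this solution is jointly analytic in $(z,p)$.

**Theorem 13** Let $G=SU(2)$.

(i) The initial data at a given radius $r_1$ that generate a solution on $[r_1,\infty)$ with $A>0$ and infinite mass form an open set.

(ii) Let $r_h>1$ and $0<e_h<\sqrt{r_h^2-1}$. For all sufficiently small $w_h\ne0$ there is a solution with a regular horizon at $r_h$, with $w(r_h)=w_h$ and $e(r_h)=e_h$, that has $A>0$ on $(r_h,\infty)$ and infinite mass.

(iii) There is a two-parameter family of solutions that are smooth on $\mathbb R^4$, have $A>0$ everywhere, and have infinite mass.

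Proof: (i) By Theorem 10 and its proof, such a solution satisfies (4.1) at all large radii, up to the sign of $a$. The conditions (4.1) are open. Continuous dependence on the data and Lemma 12 give the claim.

(ii) Put $z=r-r_h$, $A=z\eta$, $a=z\alpha$ and $\sigma Aw'=z\pi$. The equations become
$$z\eta'=-\eta+\frac{1-\Pi}{r}+O(z),\qquad z\alpha'=-\alpha+\frac{\sigma e}{r^2},\qquad z\pi'=-\pi+\frac{\sigma w(w^2-1)}{r^2}+O(z),$$
together with $zw',\,ze',\,z\sigma'=O(z)$. The remainders are analytic for $\eta\ne0$.

For small $w_h$ there is an equilibrium at $z=0$ with $(w,e,\sigma)=(w_h,e_h,1)$ and $\eta>0$. Its eigenvalues are $0$ and $-1$. So there is a local solution, depending analytically on $w_h$.

For $w_h=0$ it is the Reissner–Nordström solution
$$w=0,\qquad\sigma=1,\qquad a=e_h\Big(\frac1{r_h}-\frac1r\Big),\qquad A=\Big(1-\frac{r_h}r\Big)\Big(1-\frac{1+e_h^2}{r_hr}\Big).$$
This has $A>0$ for $r>r_h$. At a large radius it satisfies (4.1), except that $R=0$. For small $w_h\ne0$ we have $R>0$, so (4.1) holds at that radius, and Lemma 12 applies.

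(iii) Put $\rho=\sqrt\gamma\,r$ and $a=\sqrt\gamma\,\hat a$, with $\gamma>0$. In these variables (1.3) and (1.4) keep their form, while $K$ and $\Pi$ acquire a factor $\gamma$ in (1.1) and (1.2). The rescaled system also makes sense for $\gamma=0$. The quantities $A,\sigma,e,b,g,R$ are unaffected by the rescaling.

*Local solutions.* Let $z=\rho^2$ and $\partial=2z\,d/dz$. Write
$$w=1+z\omega,\qquad\sigma Aw_\rho=\rho\pi,\qquad\hat a=\rho\alpha,\qquad e=z\beta,\qquad A=1+z\eta .$$
Up to analytic terms of order $O(z)$, the equations are
$$\partial\omega=\pi/\sigma-2\omega,\qquad\partial\pi=2\sigma\omega-\pi,\qquad\partial\alpha=\sigma\beta-\alpha,\qquad\partial\beta=2\alpha/\sigma-2\beta,$$
$$\partial\sigma=0,\qquad\partial\eta=-3\eta-\gamma\big(2(\pi^2+\alpha^2)/\sigma^2+4\omega^2+\beta^2\big).$$
There are equilibria $\sigma=\alpha=\beta=1$, $\omega=\omega_0$, $\pi=2\omega_0$, $\eta=-\gamma(1+4\omega_0^2)$. The linearization of the right side there has eigenvalues $0$ and $-3$.

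So there are local solutions, analytic in $(z,\omega_0,\gamma)$. For $\gamma>0$ the functions $w,A,\sigma,a/r$ are analytic in $r^2$, with $w(0)=A(0)=1$. This is the condition for smoothness at the centre.

*The solution with $\omega_0=\gamma=0$.* Here $A=\sigma=1$, and (3.1) holds for $(w,\hat a)$ with $\tau=\log\rho$, $f=1/\rho$ and $h=-1$. Near $\rho=0$,
$$w=1-\rho^4/10+O(\rho^6),\qquad b=\rho^2+O(\rho^4),\qquad e=\rho^2+O(\rho^4).$$
The functions $b$ and $e$ stay positive. Let $D=1-w^2$. We claim that

(4.3) $\quad0<D<2be$

as long as the solution exists. This holds for small $\rho>0$. The function $\mathcal F=\rho^{-2}(\dot w^2-b^2D-D^2/2)$ tends to $0$ as $\rho\to0$, and (3.1) gives
$$\dot{\mathcal F}=\rho^{-2}D(D-2be).$$
So $\mathcal F<0$ at a first point where (4.3) fails. This excludes $D=0$ there. Hence $D=2be$ at that point, and
$$\dot D\ge2(be)^\cdot=D+2e^2+4b^2w^2 .$$
On the other hand, $\mathcal F<0$ gives $|\dot w|\le b\sqrt D+D/\sqrt2$. Therefore
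$$\dot D\le2|w|b\sqrt D+2\sqrt2\,|w|be\le D+3b^2w^2+e^2 .$$
As $e>0$, this is a contradiction, and (4.3) is proved.

Thus $|w|<1$. The equation for $\hat a$, and then that for $w$, are linear with locally bounded coefficients, so the solution exists for all $\rho>0$. We have $\dot b\ge b$, and $g$ is bounded for large $\tau$ because $\dot g\le2-g^2$. Lemma 11 gives $I\to J>0$ and $\hat a\sim J\tau$. Hence $g\to0$, $R\to0$ and $b\to\infty$.

*Conclusion.* Choose $\rho_1$ at which this solution satisfies all the conditions in (4.1) other than $a<\sigma$. By continuous dependence, the solutions with $(\omega_0,\gamma)$ near $(0,0)$ exist on $[0,\rho_1]$, have $A>0$ there, and satisfy the same conditions at $\rho_1$. For small $\gamma>0$ we also have $0<a=\sqrt\gamma\,\hat a<\sigma$ at $\rho_1$. Lemma 12 completes the proof. ∎

**Remark 14** Every non-abelian compact $\mathfrak g$ contains a copy of $su(2)$. Take $\Lambda=T_3$ in such a copy. Since $\nabla P=4[\Lambda-\mu,w^*]$, the equations restrict to this subalgebra. There they are the SU(2) equations, after $r$, $m$ and $1/a$ are multiplied by a common constant. This scaling preserves the relation $m\sim r/(2\log r)$. Hence case (b) of Theorem 4 occurs for every such group, and the constant $1/2$ in its mass bound cannot be improved.
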